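\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\T}{{\cal T}}
\newcommand{\W}{{\cal W}}
\newcommand{\E}{{\cal E}}
\newcommand{\half}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vs}{\vec\sigma}
\newcommand{\head}[1]{\medskip{\it #1}}

\begin{document}

\title{Maximal work extraction from a pulsed\\ two-level system in a thermal bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One pulse on a coherent spin in a bosonic bath is known to extract work proportional to the damping constant $g$. Here the work is optimized over all finite pulse sequences that start after a waiting time $t$, with the coupling permanently on. For $t=0$ and for $t\to\infty$ the optimum is found exactly, at any coupling and any positive temperature. In between it is enclosed by two bounds that merge, uniformly in $t$, for $g\to0$. On the timescale $\T_2$ the optimum is of order $T$ rather than $gT$, and equals the free energy then left in the spin. The upper bound shows that no pulse sequence, however long, recovers the free energy lost by dephasing, apart from an explicit memory correction.
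\end{abstract}

{\it Introduction.} The spin echo \cite{Hahn} shows that pulses can restore a magnetization which seemed to be lost. When the loss is caused by a thermal bath, the corresponding thermodynamic question is how much work pulses can still recover. Pombo, Allahverdyan and Nieuwenhuizen \cite{PAN,AN} studied it in the spin-boson model. They found that a $\pi/2$ pulse, applied at time $t$ to a spin of zero splitting prepared with $\av{\sigma_x}=-1$, extracts
\begin{equation}\label{old}
W=\frac{gT}{2}\,e^{-t/\T_2}-\frac{g\Gamma}{2\pi}.
\end{equation}
Here $g\ll1$ is the damping constant, $\Gamma\gg1/t$ the cutoff and $\T_2=1/(gT)$. We set $\hbar=k_B=1$ and count extracted work as positive. Sequences of a few pulses were analyzed in \cite{ASN}.

The optimum over one local unitary is now called local ergotropy \cite{SDG}. Castellano et al.\ \cite{ELE} introduced the optimum over all local drivings and studied it for finite systems and for the Jaynes--Cummings model. They showed that a continuum can make it decrease in time, but left the analysis of continuous spectra open. Optimal protocols at strong coupling or with restricted control are known when thermalization is postulated and the thermal contact can be switched \cite{strong,local}. The entropy produced by pure dephasing is also known \cite{PMG}, but this does not decide whether later pulses can exploit the correlations that were built up. We treat the optimization over all pulse sequences for a continuous bath, using only the Hamiltonian dynamics.

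The model is that of \cite{PAN}:
\begin{equation}
H=H_S+H_B+\half\sigma_zX,\quad H_S=\half\eps\sigma_z,\quad
H_B=\sum_k\om_ka_k^\dagger a_k,\quad X=\sum_kg_k(a_k+a_k^\dagger),
\end{equation}
with $J(\om)=\sum_kg_k^2\,\delta(\om-\om_k)/\om_k$. Let $X(s)$ evolve with $H_B$, and let $\av{\cdots}$ of bath operators refer to $\rho_B\propto e^{-\beta H_B}$, where $T=1/\beta>0$. We need
\begin{gather}
C(s)=\av{X(s)X(0)}=\int_{-\infty}^\infty\!\dd\om\,N(\om)e^{-i\om s},\qquad
N(\om)=\frac{\om J(|\om|)}{1-e^{-\beta\om}},\\
K(s)=\int_0^\infty\!\dd\om\,J(\om)\cos\om s,\qquad E_r=\tfrac14K(0).
\end{gather}
$E_r$ is the reorganization energy of the bath. The thermodynamic limit means weak convergence of the measures $(1+\om^2)J\,\dd\om$. It is taken for each pulse sequence before optimizing, which excludes recurrences. We assume that the limiting $J$ is continuous and positive on $[0,\infty)$, with $\int(1+\om^2)J<\infty$ and $\int|C|<\infty$.

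The quasi-Ohmic density $J=(g/\pi)e^{-\om/\Gamma}$ of \cite{PAN} qualifies: $N'$ has bounded variation, so $|C(s)|\le{\rm const}\cdot g/(1+s^2)$. It has $E_r=g\Gamma/4\pi$.

\head{Separated initial state.} Take $\rho(0)=\rho_S\otimes\rho_B$, with arbitrary $\rho_S$. Without pulses the spin state $\rho_S(t)$ keeps its diagonal part $\rho_d$. Its coherence precesses and is damped by $e^{-\xi(t)}$, where
\begin{equation}
\xi(t)=\half\av{\Phi^2}={\rm Re}\int_0^t\!\dd s\,(t-s)C(s),\qquad \Phi=\int_0^t\!\dd s\,X(s).
\end{equation}
The memory of the bath will enter through
\begin{equation}
\eta(t)=\int_0^\infty\!\dd s\,\min(s,t)\,|C(s)|,\qquad \kappa(t)=\eta(t)/\xi(t).
\end{equation}
With $1/\T_2=\pi TJ(0)$ one has $|\xi(t)-t/\T_2|\le\eta(t)=o(t)$. Thus $\kappa(t)\to0$ for $t\to\infty$. Note that $\kappa$ does not depend on the overall coupling strength.

A protocol is a finite sequence of instantaneous spin rotations, at times not earlier than $t$. It extracts $W=\tr H[\rho(0)-\rho(t_f)]$, where $t_f$ is any time after the last pulse. Let $\W(t)$ be the supremum of $W$ over all protocols; this is the pulsed version of the quantity of \cite{ELE}. Write $S$ for the von Neumann entropy, $D$ for the relative entropy, $\tau\propto e^{-\beta H_S}$ for the Gibbs state of the spin, and $F(\rho)=TD(\rho\|\tau)$ for its excess free energy. We shall prove that, at any coupling,
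\begin{gather}
\W(0)=F(\rho_S)+E_r,\label{R1}\\
\half K(t)-E_r\;\le\;\W(t)-F(\rho_S(t))\;\le\;E_r+6T\sqrt{\kappa(t)}\qquad(t>0),\label{R2}\\
\lim_{t\to\infty}\W(t)=F(\rho_d).\label{R3}
\end{gather}
For a spin polarized along $z$, Eq.~(\ref{R4}) below gives $\W(t)$ exactly at all times.

Let $J$ be proportional to $g$, at fixed $T$ and fixed shape. Then
\begin{equation}\label{unif}
\lim_{g\to0}\ \sup_{t\ge0}\,|\W(t)-F(\rho_S(t))|=0.
\end{equation}
Indeed, the lower bound in (\ref{R2}) is $O(g)$. The upper bound is small for $t\ge t_0$, with $t_0$ large and independent of $g$. For $t\le t_0$ one uses $\W(t)\le\W(0)$ and $\xi(t)=O(g)$. For the situation of Eq.~(\ref{old}) we shall obtain, at fixed $t/\T_2>0$,
\begin{equation}\label{new}
\W(t)=T\left[\ln2-h\!\left(\frac{1-e^{-t/\T_2}}{2}\right)\right]+O\!\left(g\ln\frac1g\right),
\end{equation}
where $h(p)=-p\ln p-(1-p)\ln(1-p)$. This exceeds (\ref{old}) by a factor of order $1/g$. It also stays positive for $T<\Gamma/\pi$, where (\ref{old}) gives no gain.

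\head{Sequences of sudden pulses.} Let $R(s)$ be the spin propagator generated by $H_S$ and the pulses, and put $R^\dagger\sigma_zR=\vec m(s)\cdot\vs$. In the frame that moves with $R$ and $H_B$, the evolution and the final Hamiltonian are
\begin{equation}\label{V}
V=\overleftarrow{\exp}\left[-\frac i2\int_0^{t_f}\!\dd s\,\vec m(s)\cdot\vs\,X(s)\right],\qquad
\tilde H=H_B+\half\vec m_f\cdot\vs\,[\eps+X(t_f)].
\end{equation}
Protocols correspond to step functions $\vec m$ of unit length, equal to $\vec e_z$ on $[0,t)$, with final value $\vec m_f$.

Write $X(f)=\int\dd s\,f(s)X(s)$ and $\hat f(\om)=\int\dd s\,f(s)e^{i\om s}$. The commutator of two noise operators is a number. Hence an interval on which $\vec m=f(s)\vec n$, with a fixed unit vector $\vec n$, contributes $\exp[-\frac i2\vec n\cdot\vs X(f)]$ to $V$, up to a phase. So $V$ is a finite sum of spin matrices times bath exponentials. For Hermitian $Y_j$ linear in $a_k,a_k^\dagger$, and real $f$,
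\begin{gather}
\av{e^{iY_1}\cdots e^{iY_n}}=\exp\Big[-\half\sum_j\av{Y_j^2}-\sum_{j<l}\av{Y_jY_l}\Big],\label{gauss}\\
e^{-iX(f)}H_Be^{iX(f)}=H_B+\dot X(f)+\int_0^\infty\!\dd\om\,\om^2J|\hat f|^2 .
\end{gather}
Averages with one linear factor follow by differentiating (\ref{gauss}). The work and the final spin state are therefore smooth functions of finitely many integrals $\int N\hat f_1^*\hat f_2$, $\int\om N\hat f_1^*\hat f_2$ and $\int N\hat fe^{-i\om t_f}$. Since $(1+|\om|)N$ is integrable, they have a thermodynamic limit. Two further consequences follow.

(a) {\it The supremum $\W(t)$ is unchanged if $|\vec m(s)|\le1$ is allowed for $t\le s<t_f$.} This is the averaging principle of NMR and of dynamical decoupling \cite{HW,VL}. To check it for the work, replace a constant piece $\mu\vec n$ by a rapid alternation of $\pm\vec n$ with mean $\mu\vec n$. The new $\hat f$ converges pointwise and boundedly to the old one, so all the above integrals converge.

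(b) {\it Distant blocks see a fresh bath.} Let $\vec m$ consist of finitely many blocks, with propagators $V_j$, separated by gaps on which $\vec m=0$. The energy change of the bath is the average of
\begin{equation}
V^\dagger H_BV-H_B=\sum_jV_1^\dagger\cdots V_{j-1}^\dagger\,(V_j^\dagger H_BV_j-H_B)\,V_{j-1}\cdots V_1 .
\end{equation}
When the gaps grow, all contractions between different blocks vanish by the Riemann--Lebesgue lemma. In the limit each block acts on the spin, and exchanges energy, as if it started from a product of the current spin state with $\rho_B$. The same argument covers the final interaction energy.

\head{Reversible extraction.} We need two kinds of blocks. The first has $\vec m=\mu(s)\vec n$, where $\mu$ starts from $0$, makes jumps $\Delta_j$ at times $s_j$, and ends at $\mu_f$. With $b_k=a_k+\mu_f\,\vec n\cdot\vs\,g_ke^{i\om_kt_f}/2\om_k$ one has
\begin{equation}\label{b}
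H_B+\half\mu_f\,\vec n\cdot\vs X(t_f)=\sum_k\om_kb_k^\dagger b_k-\mu_f^2E_r,\qquad
V^\dagger b_kV=a_k+\frac{g_k\,\vec n\cdot\vs}{2\om_k}\int e^{i\om_ks}\dd\mu(s).
\end{equation}
Bath and interaction together thus gain the energy $\E[\mu]-\mu_f^2E_r$, where
\begin{equation}
\E[\mu]=\frac14\int_0^\infty\!\dd\om\,J(\om)\Big|\int e^{i\om s}\dd\mu(s)\Big|^2=\frac14\sum_{j,l}\Delta_j\Delta_lK(s_j-s_l).
\end{equation}
Consider a staircase of $n$ equal steps, of total height at most one. When the steps are moved far from each other and from all other jumps, they add at most $E_r/n$ to $\E$. So the effective coupling can be switched reversibly.

The second kind of block exchanges heat at a chosen frequency $\nu>0$. It combines the weak-coupling limit \cite{Davies} with frequency selection by modulation \cite{KK}. Let the spin state have eigenvectors $|0\rangle,|1\rangle$, and let $p\le\half$ be the weight of $|1\rangle$. Choose
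\begin{equation}
\half\vec m(s)\cdot\vs=\lambda\big[z(s)|1\rangle\langle0|+z^*(s)|0\rangle\langle1|\big],
\end{equation}
with $\lambda\le\half$ and a complex step function $|z|\le1$ of compact support. The state stays diagonal, because of the symmetry $|1\rangle\to-|1\rangle$, $X\to-X$. The change of $p$ and the energy $q$ given to the bath are analytic and even in $\lambda$. Expanding (\ref{V}) gives
\begin{gather}
\delta p=\lambda^2[(1-p)r_+-p\,r_-]+O(\lambda^4),\qquad
q=\lambda^2[(1-p)e_++p\,e_-]+O(\lambda^4),\\
r_\pm=\int\dd\om\,N(\om)|\hat z(\pm\om)|^2,\qquad e_\pm=\int\dd\om\,\om N(\om)|\hat z(\pm\om)|^2 .
\end{gather}
Let $z$ approximate $e^{i\nu s}\chi(s/L)$, with a smooth bump $\chi$, and put $c=2\pi\int\chi^2$. As $L\to\infty$, $r_\pm/cL\to N(\mp\nu)$ and $e_\pm/cL\to\mp\nu N(\mp\nu)$. Use (b) to repeat the block $\lfloor u/(cL\lambda^2)\rfloor$ times. Taking first $\lambda\to0$ and then $L\to\infty$ yields, for $p$ and the accumulated $q$,
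\begin{equation}
\frac{\dd p}{\dd u}=N(-\nu)(1-p)-N(\nu)p,\qquad \frac{\dd q}{\dd u}=-\nu\frac{\dd p}{\dd u}.
\end{equation}
Since $N(-\nu)=e^{-\beta\nu}N(\nu)>0$, $p$ relaxes to the value $p'$ with $\nu=Th'(p')$. The bath gains $-Th'(p')(p'-p)$. Any $p'\in(0,\half)$ can be selected.

Now move $p$ in small increments towards the smaller eigenvalue of $\tau$, as in the usual stepwise isothermal process \cite{AG}. The gains form a Riemann sum for $-T\int h'\dd p$. To any accuracy, a finite set of blocks thus gives a state $\rho$ the spectrum of $\tau$, while the bath gains $-T[S(\tau)-S(\rho)]$.

The full protocol has three stages.
\begin{enumerate}
\item Take $\vec m=\mu(s)\vec e_z$, with $\mu=1$ on $[0,t)$, $|\mu|\le1$ and $\mu_f=0$. The bath gains $\E[\mu]$. The spin goes to $\rho_\mu$, which is $\rho_S$ with its coherence multiplied by $e^{-\av{X(\mu)^2}/2}$.
\item Apply the isothermal process to $\rho_\mu$.
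\item Raise the coupling by a staircase along the axis $\vec m_f$ of the final spin state, oriented so that this state is $\tau$. This lowers the energy by $E_r$.
\end{enumerate}
Adding the energies, and realizing the result by pulses through (a), gives
\begin{equation}\label{low}
\W(t)\ge F(\rho_\mu)+E_r-\E[\mu].
\end{equation}
For $t=0$ the choice $\mu=0$ gives the lower bound in (\ref{R1}). The indicator of $[0,t)$ has $\E=\half[K(0)-K(t)]$ and gives the lower bound in (\ref{R2}). A descending staircase has $\E\to E_r$. As $F(\rho_\mu)\ge F(\rho_d)$, it shows that $\W(t)\ge F(\rho_d)$ for every $t$.

\head{The dissipated work.} The upper bounds are derived for a finite bath and then carried to the limit. The Gibbs state $\rho_G\propto e^{-\beta H}$ has partition function $Z_SZ_Be^{\beta E_r}$, and the total entropy is conserved. This gives the standard balance \cite{EV}
\begin{equation}\label{bal}
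W=F(\rho_S)+E_r-T\Sigma,\qquad \Sigma=D(\rho(t_f)\|\rho_G)\ge0,
\end{equation}
and completes the proof of (\ref{R1}).

It also fixes the size of the Clausius violation for processes counted from $t=0$. With heat defined as in \cite{PAN}, $\Delta{\cal Q}=\Delta\av{H_S}+W$, one has $\Delta{\cal Q}-T\Delta S=E_r-T\Sigma+F(\rho_S(t_f))$. Monotonicity of $D$ bounds this by $E_r$, and the protocol above approaches that value.

For a spin that starts with $\sigma_z=1$ (or, by symmetry, $-1$), the bound (\ref{low}) is sharp:
\begin{equation}\label{R4}
\W(t)=F(\rho_S)+E_r-\ell(t),\qquad \ell(t)=\inf_\mu\E[\mu].
\end{equation}
The infimum of this convex functional runs over step functions with $\mu=0$ for $s<0$, $\mu=1$ on $[0,t)$ and $|\mu|\le1$. The inequality $\ge$ is (\ref{low}), since a staircase returns any $\mu$ to zero at arbitrarily small cost.

Conversely, for any protocol let $\mu(s)$ be the actual mean of $\sigma_z$ in the laboratory frame, for $s\ge0$. It is such a step function. The Heisenberg equation $\dot a_k=-i\om_ka_k-\frac i2g_k\sigma_z$ shows that the final means $\bar b_k$ of $a_k+g_k\sigma_z/2\om_k$ obey $\sum_k\om_k|\bar b_k|^2=\E[\mu]$. Displacing each mode by $-\bar b_k$ lowers the energy by this amount at fixed entropy. The free energy cannot fall below its Gibbs value, so $T\Sigma\ge\E[\mu]$. This proves (\ref{R4}).

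Moreover $\ell(t)>0$ for every $t>0$. Take a real Schwartz function $\psi$ with $\psi(0)=1$ and $\hat\psi$ of compact support, and rescale it so that $\int_t^\infty|\psi'|\le\frac14$. Then $\int\psi\,\dd\mu=1-\int_t^\infty\psi'(\mu-1)\,\dd s\ge\half$. The Cauchy--Schwarz inequality gives $\E[\mu]\ge\pi^2/(16\int_0^\infty|\hat\psi|^2/J)>0$.

\head{Loss of coherence.} For a general $\rho_S$, split $V=V_+V_0$, where $V_0=e^{-i\sigma_z\Phi/2}$ describes the waiting period. In the moving frame the Gibbs state is $\tilde\rho_G=\sum_\pm\tau_\pm\Pi_\pm\otimes\rho_B^\pm$. Here $\Pi_\pm$ project on $\vec m_f\cdot\vs=\pm1$, and $\rho_B^\pm$ is $\rho_B$ displaced by $\mp g_ke^{i\om_kt_f}/2\om_k$. Then
\begin{equation}\label{Om}
\Sigma=D\big(V_0\rho(0)V_0^\dagger\,\|\,\Omega\big),\qquad \Omega=V_+^\dagger\tilde\rho_GV_+ .
\end{equation}
Restricting both states to fewer observables can only lower $D$ \cite{OP}. This way of estimating dissipation is due to Kawai, Parrondo and Van den Broeck \cite{KPV}. What we need in addition is an estimate of $\Omega$ that holds for all protocols.

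Let $Y$ be a Hermitian linear bath operator, with means $\pm y$ in $\rho_B^\pm$, and put
\begin{equation}
c_Y(s)=\av{YX(s)},\qquad \eta_Y=|y|+\int_t^{t_f}\!\dd s\,|c_Y(s)| .
\end{equation}
We claim that for every spin matrix $A$ and every protocol
\begin{equation}\label{key}
\big|\tr\Omega Ae^{iY}-e^{-\av{Y^2}/2}\,\tr\Omega A\big|\le\|A\|\,e^{-\av{Y^2}/2}\,(e^{\eta_Y}-1).
\end{equation}
To see this, expand $V_+Ae^{iY}V_+^\dagger$ into bath exponentials and average in $\rho_B^\pm$. By (\ref{gauss}) the factor $e^{iY}$ can be taken out as $e^{\pm iy-\av{Y^2}/2}$, provided $X(s)$ is replaced by $X(s)+ic_Y^*(s)$ in $V_+$ and by $X(s)+ic_Y(s)$ in $V_+^\dagger$.

On an interval $I$ between two pulses, this multiplies the unitary factor by a spin matrix. That matrix differs from the identity by at most $\exp(\half\int_I|c_Y|)-1$ in norm. Each interval occurs twice, so the whole product changes by at most $\|A\|[\exp(\int_t^{t_f}|c_Y|)-1]$. Together with $|e^{\pm iy}-1|\le|y|$ this proves (\ref{key}). The number of pulses has dropped out.

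The work does not depend on $t_f$. For a given protocol we may therefore take first $t_f$, and then the bath, as large as we like. For the operators $Y$ used below, $y\to0$ by the Riemann--Lebesgue lemma. Also
\begin{equation}
\int_t^\infty\!\dd s\,|c_\Phi(s)|\le\int_t^\infty\!\dd s\int_0^t\!\dd s'\,|C(s-s')|=\eta(t).
\end{equation}
Thus $\eta_\Phi\le\kappa\xi$, up to an arbitrarily small increase of $\kappa$ that is removed at the end.

Now restrict (\ref{Om}) to the spin together with the value $\phi$ of $\Phi$ modulo $2\pi$. The two states become matrix-valued densities with respect to $\dd\phi/2\pi$. The first is $P(\phi)\rho_\phi$, with
\begin{equation}
P(\phi)=\sum_{k\in\mathbb Z}e^{-k^2\xi-ik\phi},\qquad
\rho_\phi=e^{-i\sigma_z\phi/2}\rho_Se^{i\sigma_z\phi/2}.
\end{equation}
Its average $\bar\rho$ equals $\rho_S(t)$ up to a rotation around $z$. The second is $\Omega(\phi)=\sum_k\Omega_ke^{-ik\phi}$, where $\tr A\Omega_k=\tr\Omega Ae^{ik\Phi}$. For $\kappa\le\half$, Eq.~(\ref{key}) with $Y=k\Phi$ gives
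\begin{equation}\label{four}
\|\Omega(\phi)-P(\phi)\Omega_0\|\le2\sum_{k\ge1}e^{-k^2\xi}(e^{k\kappa\xi}-1)
\le2\kappa\sum_{k\ge1}k\xi e^{-k^2\xi/2}\le4\kappa .
\end{equation}
In the last step we used $k\xi e^{-k^2\xi/2}\le2\int_{k-1}^k\dd x\,x\xi e^{-x^2\xi/2}$.

Consequently $\Omega(\phi)\le(P+2\sqrt\kappa)(\Omega_0+2\sqrt\kappa)$. The logarithm is operator monotone, and $-\tr\bar\rho\ln B\ge S(\bar\rho)-\ln\tr B$ for $B>0$. Therefore
\begin{align}
\Sigma&\ge\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,P\,\tr\rho_\phi\big[\ln(P\rho_\phi)-\ln\Omega(\phi)\big]\nonumber\\
&\ge-S(\rho_S)-\tr\bar\rho\ln(\Omega_0+2\sqrt\kappa)-\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,P\ln\Big(1+\frac{2\sqrt\kappa}{P}\Big)\nonumber\\
&\ge S(\rho_S(t))-S(\rho_S)-6\sqrt\kappa .\label{Sig}
\end{align}
For $\kappa\ge\half$ the last line is negative, so the bound holds trivially. Inserting (\ref{Sig}) in (\ref{bal}) proves the upper bound in (\ref{R2}).

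Eq.~(\ref{four}) also gives $\Omega(\phi)\le P\,(\Omega_0+4\kappa/\min P)$, so $6\sqrt\kappa$ may be replaced by $8\kappa/\min P$ when $\kappa<\half$. For the quasi-Ohmic bath at fixed $t/\T_2>0$, $\min P$ stays away from zero as $g\to0$, while $\eta$ and $\kappa$ are $O(g\ln\frac1g)$. This proves (\ref{new}).

\head{Late times.} To prove (\ref{R3}) we must show that $E_r$ is lost as well. Choose finitely many disjoint compact intervals $I_j\subset(0,\infty)$. Choose real functions $v_j$ supported in $I_j$, such that $\om Jv_j$ is smooth and $\int\om Jv_j^2=1$, and define
\begin{equation}
d_j=\sum_kg_kv_j(\om_k)a_k,\qquad \alpha_j=\half\int\dd\om\,Jv_j .
\end{equation}
These are independent canonical modes; in a finite bath they are rescaled by a factor tending to one. In $\rho_B$ they are thermal, with occupations $n_j$ satisfying $\ln(1+1/n_j)\ge\beta\min I_j$. For $Y$ linear in the $d_j,d_j^\dagger$, the function $c_Y(s)$ decays faster than any power. Hence $\eta_Y\to0$ for $t\to\infty$.

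Take a sequence $t\to\infty$, and protocols whose work tends to $\limsup\W(t)$. For each of them choose $t_f$ and the bath so large that the errors made in the quantities above tend to zero along the sequence. Write $\Sigma=D(\rho(0)\|\Omega')$ with $\Omega'=V_0^\dagger\Omega V_0$, and restrict to the spin and the modes $d_j$. Along a subsequence the probabilities of $\sigma_z=\pm1$ in $\Omega'$ converge to some $w_\pm$.

The limit of $\Omega'$ follows from (\ref{key}). First,
\begin{equation}
V_0d_jV_0^\dagger=d_j+\half\sigma_z\int\dd\om\,Jv_j(e^{i\om t}-1)\;\to\;d_j-\sigma_z\alpha_j .
\end{equation}
So in the blocks $\sigma_z=\pm1$, the characteristic function of the modes tends to $w_\pm$ times that of their thermal state displaced by $\mp\alpha_j$. Second, for $A=|{\uparrow}\rangle\langle{\downarrow}|$ one has $V_0Ae^{iY}V_0^\dagger=Ae^{i(Y-\Phi)}$, and thus
\begin{equation}
|\tr\Omega'Ae^{iY}|\le\exp\big[-\half\av{(Y-\Phi)^2}+\eta_Y+\eta_\Phi\big]=e^{-t/\T_2+o(t)}\to0 .
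\end{equation}
The limit $\Omega_\infty$ is therefore block diagonal.

We now use two known facts. For finitely many modes, pointwise convergence of characteristic functions to that of a density matrix implies convergence in trace norm \cite{CH}; the spin is included by taking expectations in spin vectors and polarizing. And $D$ is jointly lower semicontinuous in trace norm \cite{OP}. With $p_\pm$ the populations of $\rho_S$, they give
\begin{equation}\label{late}
\liminf\Sigma\ge D(\rho(0)\|\Omega_\infty)=-S(\rho_S)-\sum_\pm p_\pm\ln w_\pm+\sum_j\alpha_j^2\ln\Big(1+\frac1{n_j}\Big),
\end{equation}
where $\rho(0)$ is restricted in the same way. The middle term is at least $S(\rho_d)$.

Letting $v_j$ approach a multiple of $1/\om$ in $L^2(I_j)$ gives $\alpha_j^2\to\frac14\int_{I_j}J/\om$. With narrow intervals that exhaust $(0,\infty)$, the last sum in (\ref{late}) can thus be made larger than any number below $\beta E_r$. By (\ref{bal}), $\limsup\W(t)\le F(\rho_d)$, which completes the proof of (\ref{R3}). In particular $F(\rho_d)$ is the exact optimum in the two-temperature setting of \cite{ASN}, where the pulses start after a long waiting time.

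\head{Rotated Gibbs state.} Ref.~\cite{PAN} also considers $\rho(0)=U_0\rho_GU_0^\dagger$, with $U_0=e^{-i\pi\sigma_y/4}$. The gains found there decay on the scale $\T_2$. The optimum does not:
\begin{equation}\label{rot}
\lim_{t\to\infty}\W(t)=T\ln\cosh\frac{\beta\eps}{2}\qquad\text{at any coupling.}
\end{equation}
This state is a mixture of the two eigenstates of $\sigma_x$, each accompanied by a displaced thermal bath. The displacement does not affect distant blocks, by the Riemann--Lebesgue lemma. It does not affect the energy gained in the first stage either, since $\av{\sigma_z}=0$ in each component. The protocol with a descending staircase therefore still yields at least $F(\half\mathbb I)$, which is the right side of (\ref{rot}).

For the converse, (\ref{bal}) becomes $W=\half\eps\tanh\half\beta\eps+2E_r-T\Sigma$, while $\Omega_\infty$ keeps its form. In $\rho(0)$ the modes $d_j$ are displaced by $\mp\alpha_j$, independently of the outcome of $\sigma_z$. Their squared distance from the displacement in $\Omega_\infty$ is then $0$ or $4\alpha_j^2$, with equal weights. Instead of (\ref{late}) one gets $\liminf\Sigma\ge\ln2-S(\tau)+2\beta E_r$, and (\ref{rot}) follows.

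\head{Feasibility.} The protocol has several convenient features: 1) it uses only rotations of the spin, without measurement, feedback or access to the bath; 2) its elementary step is a decoupling train of the kind used in NMR \cite{HW}; 3) the gain (\ref{new}) remains finite for $g\to0$, where $\T_2$ is long.

There are also clear limitations. The pulses are ideal, and $\T_1$ processes are absent from the model. In our construction the duration and the number of pulses grow without bound as the optimum is approached, and we have not estimated how fast. The upper bounds hold for every finite sequence, whatever its length.

\medskip
{\it In conclusion,} the work available to pulses in the spin-boson model falls from $F(\rho_S)+E_r$ at the moment of contact to $F(\rho_d)$ at late times. Both values are exact at any coupling. The first saturates the free-energy bound of spin plus bath, so the gains are consistent with the second law for the total system. At weak coupling the whole curve is $F(\rho_S(t))$. In contrast to the dephasing undone by a spin echo, the dephasing caused by the bath thus destroys extractable work for good. For a coherent spin at finite coupling and finite waiting time we have only the bounds (\ref{R2}) and (\ref{low}); the exact value there remains open.

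\end{document}
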